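\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pr}{{\sf pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\title[The optimal cone of extension]{The optimal cone of extension for CR-functions on wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the theorem of {\sc Boggess-Polking} \cite{BP82}, CR-functions on a generic submanifold $M\subset\C^N$ extend holomorphically in all directions interior to the convex hull of the values of the Levi form. Suppose that the functions are given only on a wedge $V\subset M$ with generic edge $E$. Under a minimality assumption they still extend to some wedge ({\sc Tumanov} \cite{T95}), but some Levi directions may be lost ({\sc Eastwood-Graham} \cite{EG01}). Directions that survive were found in \cite{EG01,EG03} and by {\sc Baracco-Zampieri} \cite{BZ01}.

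The largest cone of such directions known to us is due to {\sc Zaitsev-Zampieri} \cite{ZZ03}. Let $L$ be the Levi form of $M$ at $p\in E$, a hermitian form on $T^c_pM=T_pM\cap iT_pM$ with $L(w,w)\in T_p\C^N/T_pM$. Write $\pr$ for the projection onto this quotient and $C_pV$ for the open tangent cone of $V$ (definitions are in \S\ref{basic}). Let $\gamma_w$ be the opening angle of $\C w\cap\overline{C_pV}$. For $M$ of class $C^4$ and $E$ generic of class $C^2$, the main theorem of \cite{ZZ03} gives extension in the interior directions of
$$\G_p^{\pi/2}:=\conv\{L(w,w):\gamma_w>\pi/2\},$$
and an example there shows that the angle $\pi/2$ cannot be lowered. In this paper we show that $\G_p^{\pi/2}$ nevertheless misses directions of extension, and we determine the optimal cone.

Put $K:=C_pV\cap T^c_pM$. Let $\HH$ be the set of all maps $F$ in the Hardy space $H^2(\C_+,T^c_pM)$ of the upper half-plane whose boundary values lie in $\overline K$ almost everywhere. We define the {\em Hardy cone} of $V$ at $p$ by
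\begin{equation}\label{cone}
\G_p=\G_p(V):=\operatorname{int}\conv\{Q(F):F\in\HH\},\qquad
Q(F):=\frac1{2\pi}\int_\R L(F,F)\,d\zeta .
\end{equation}
In place of the genericity of $E$ we assume only that
\begin{equation}\label{gen}
C_pV+iT_pE=\C^N .
\end{equation}
Then $\G_p$ contains the interior of $\G_p^{\pi/2}$, and it is nonempty exactly when that interior is nonempty (Lemma~\ref{compare}). We call a map or a submanifold {\em Dini-smooth} if it is $C^1$ and its first derivatives have a modulus of continuity $\omega_0$ with $\int_0^1\omega_0(s)\,ds/s<\infty$. This includes all classes $C^{1,\alpha}$. Our main result is the following.

\begin{Thm}\label{main}
Let $M\subset\C^N$ be a $C^2$-smooth submanifold of positive codimension, and let $V\subset M$ be a wedge at $p$ with Dini-smooth edge $E$. Assume \eqref{gen} and $\G_p\ne\emptyset$. Then there is an open set $V'\subset\C^N$, contained in the polynomial hull of $\overline V$, such that
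\begin{enumerate}
\item[(i)] $\overline{V'}$ contains a neighborhood of $p$ in $V$;
\item[(ii)] $V'$ contains a wedge $W$ with edge $E$ at $p$ and $\pr(C_pW)=\G_p$;
\item[(iii)] every continuous CR-function on $V$ has a continuous extension to $V'\cup V$ that is holomorphic in $V'$. The extension is continuous up to $E$ if the function is.
\end{enumerate}
If $V$ is straight, that is, a cone in suitable coordinates, one can take $V'=W$.
\end{Thm}

For wedges that are not straight we do not assert that all of $V'$ has the cone property.

The cone $\G_p$ cannot be enlarged. We express this through polynomial hulls: if $Z$ lies outside the hull of $\overline V\cap U$, then for a suitable polynomial $P$ the function $1/(P-P(Z))$ is CR on $V\cap U$ and has a pole at $Z$. By the {\em model} of $V$ we mean the wedge $\{(w,z):\Im z=L(w,w),\ w\in K\}$. Under \eqref{gen} it has the same data $L$, $T_pE$, $C_pV$ as $V$.

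\begin{Thm}\label{sharp}
Let $V$ be a straight wedge satisfying \eqref{gen} in a $C^2$-smooth submanifold $M$, and let $\xi$ be a linear functional on $T_p\C^N/T_pM$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\xi(Q(F))\ge c\|F\|_{L^2}^2$ for some $c>0$ and all $F\in\HH$, and $U$ is a sufficiently small closed ball centered at $p$;
\item[(b)] $\xi(Q(F))\ge0$ for all $F\in\HH$, $V$ is a model, and $U$ is any closed ball centered at $p$.
\end{enumerate}
Then there is $c'$ such that $\xi(\pr(Z-p))\ge-c'|Z-p|^2$ on the polynomial hull of $\overline V\cap U$.
\end{Thm}

Thus for every model the cone of extension is exactly $\G_p$. If some $\xi$ satisfies (a), such functionals are dense in the cone dual to $\G_p$. In that case, whatever the higher order terms of $M$, no direction outside $\overline{\G_p}$ is reached from arbitrarily small neighborhoods of $p$. In the remaining borderline case higher order terms can add directions, as they do already on Levi-degenerate hypersurfaces (see also \cite{EG03}); we do not study them.

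When $E$ has codimension at most $2$ in $M$, the cones $\G_p$ and $\G_p^{\pi/2}$ have the same interior, so Theorem~\ref{sharp} shows that the cone of \cite{ZZ03} is optimal there. In codimension $3$ this is no longer true:

\begin{Exa}\label{main-ex}
For $\kappa>1$ consider in $\C^{n+1}$ the hypersurface and the wedge
$$M:=\Big\{\Im z=\kappa\Big|\sum_j w_j\Big|^2+2\sum_{j<k}\Im(w_j\bar w_k)\Big\},\quad
V:=M\cap\{\Im w_j>0\ \forall j\}.$$
Every $w\neq0$ with $L(w,w)\le0$ has $\gamma_w\le2\operatorname{arccot}\kappa<\pi/2$, so $\G_0^{\pi/2}$ points only to the upper side of $M$. However:
\begin{enumerate}
\item[(i)] for $n=3$ one has $\G_0=\R$, i.e.\ extension to a wedge on both sides of $M$, if and only if $\kappa<2/\sqrt3$;
\item[(ii)] for any $n$ one has $\G_0=\R$ whenever $\kappa<\frac2\pi(\log n-1)$.
\end{enumerate}
So the lower side can be reached although all negative vectors of the Levi form have arbitrarily small angle.
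\end{Exa}

Condition \eqref{gen} admits edges that are far from generic:

\begin{Exa}
In $M:=\{\Im z=|w_1|^2-\kappa|w_2|^2\}\subset\C^3$ take the wedge $V:=M\cap\{|w_2|<\Im w_1\}$. Its edge lies in the complex hyperplane $\{w_2=0\}$, and \eqref{gen} holds. For $F\in\HH$ we have $\|F_2\|^2\le\|\Im F_1\|^2=\frac12\|F_1\|^2$, with equality for $F=(-(\zeta+i)^{-1},(\zeta+i)^{-2})$. Hence the lower side is reached if and only if $\kappa>2$.
\end{Exa}

For nongeneric edges, extension to smaller ``weighted'' wedges was obtained in \cite{ZZ04}, and an example in \cite{ZZ03} shows that extension to a true wedge may fail. In fact \eqref{gen} is exactly the condition needed:

\begin{Thm}\label{necessary}
Let $M$ be a generic $C^2$-smooth submanifold of positive codimension, $T\subset T_pM$ a subspace, and $C=C+T\subsetneq T_pM$ a nonempty open convex cone with $C+iT\ne\C^N$. Then there is a wedge $V\subset M$ with $C^{1,1/2}$-smooth edge $E$, $T_pE=T$ and $C_pV=C$, such that for small $U$ the polynomial hull of $\overline V\cap U$ contains no wedge at $p$.
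\end{Thm}

Together the three theorems identify the directions of extension that are guaranteed by the data $L$, $T_pE$, $C_pV$ for wedges with Dini-smooth edges. They form the cone $\G_p$ if \eqref{gen} holds, and there are none otherwise. Theorem~\ref{main} also fails for $C^1$ edges, even in $\C^2$ (Example~\ref{c1}).

The discs of \cite{ZZ03} are modelled on $(1-\tau)^\alpha w$. They lie in a complex line to first approximation, and the two-step construction there turns them into a wedge. Our discs are not confined to a line. This produces the larger cone, and it also lets us take them Lipschitz and tangent to the edge, so that they fill a wedge in one step. As in \cite{T95,BRT94}, the direction is read off from the radial derivative at a boundary point. For the converse we transfer the inequality $\xi(Q(F))\ge0$ from the line to the circle, and we obtain a plurisubharmonic barrier from the theorem of {\sc Poletsky} \cite{P91}.

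As an application, the edge-of-the-wedge theorem of \cite{ZZ03} holds with the larger cones.

\begin{Cor}\label{sum}
Let $V_1,\dots,V_k$ be wedges with a common generic edge $E$ at $p$ in $M$, with $E$ and $M$ of class $C^2$. Suppose that $\sum C_pV_j=T_pM$ and $\sum\G_p(V_j)=T_p\C^N/T_pM$. Then a continuous function on $E$ that has a continuous CR-extension to each $V_j$ is holomorphically extendible to a neighborhood of $p$.
\end{Cor}

\section{Comparison with the angle condition}\label{angle}

Condition \eqref{gen} has two consequences. First, $T_pM+iT_pE=\C^N$; hence $M$ is generic and $T_pE+T^c_pM=T_pM$. Second, there is $e\in T_pE$ with $ie\in C_pV$, and then $e\in T_p^cM$. We rescale $e$ so that $K$ contains the unit ball of $T^c_pM$ centered at $ie$. Since $K+\R e=K$, we get
\begin{equation}\label{push}
w+(a+ib)e\in K\quad\text{for } w\in T^c_pM,\ a\in\R,\ b>\dist(w,K).
\end{equation}

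For $f\in L^2(\R)$ put $f^+(\zeta):=\frac1\pi\int\frac{f(s)\,ds}{s-\zeta}\in H^2(\C_+)$. If $\bar f\in H^2$, then $f^+=0$. For real $f,g$ we have $\Im f^+=f$ on $\R$ and
\begin{equation}\label{planch}
\int\Re(f^+\overline{g^+})=2\int fg .
\end{equation}
Every $F\in H^2(\C_+)$ equals $(\Im F)^+$.

\begin{Lem}\label{compare}
Assume \eqref{gen}. Then $\operatorname{int}\G_p^{\pi/2}\subset\G_p$, and each of these sets is nonempty if and only if the values $L(w,w)$ span $T_p\C^N/T_pM$. The two sets coincide if $E$ has codimension at most $2$ in $M$.
\end{Lem}

\begin{proof}
If $\gamma_w>\alpha\pi$ with $1/2<\alpha<1$, then $F=c(\zeta+i)^{-\alpha}w$ lies in $\HH$ for a suitable $c\in\C\setminus\{0\}$, and $Q(F)$ is a positive multiple of $L(w,w)$. This gives the inclusion. All $w$ near $e$ have $\gamma_w>\pi/2$, and the values $L(w,w)$ on an open set have the same span as all values. This gives the second assertion.

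In codimension at most $2$ we have $K=\{\Im\lambda_1>0,\ \Im\lambda_2>0\}$ for complex linear functionals $\lambda_1,\lambda_2$, possibly equal. Put $J(w):=\Re(\lambda_1(w)\overline{\lambda_2(w)})$. By \eqref{planch}, $\int J(F)\ge0$ for $F\in\HH$. Write the nonnegative matrix $\int FF^*$ as $\sum w^k(w^k)^*$. Every hermitian matrix is unitarily equivalent to one with constant diagonal. So after a unitary recombination of the vectors $w^k$, all $J(w^k)$ are equal, and hence nonnegative. (This is the usual rank-one decomposition behind the S-lemma.)

Multiplying $w^k$ by a unimodular number, we get $w^k,iw^k\in\overline K$. Then $w^k+\eps(1+i)e$ has angle greater than $\pi/2$ for every $\eps>0$. Hence $2\pi Q(F)=\sum L(w^k,w^k)$ lies in the closure of $\G_p^{\pi/2}$.
\end{proof}

\begin{proof}[Proof of the assertions in Example~{\rm\ref{main-ex}}]
Let $w\ne0$ and $\gamma_w\ge\gamma$, where $0<\gamma<\pi$. Up to a unimodular factor, $w=a-e^{-i\gamma}b$ with $a_j,b_j\ge0$. With $A=\sum a_j$ and $B=\sum b_j$ we get
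$$L(w,w)\ge\kappa(A-B)^2+2AB\big(\kappa(1-\cos\gamma)-\sin\gamma\big).$$
This is positive if $\kappa>\cot(\gamma/2)$, which proves the bound for $\gamma_w$. The class $\HH$ consists of the maps $F=(f_1^+,\dots,f_n^+)$ with $f_j\ge0$ in $L^2(\R)$. Taking only one $f_j\neq0$ gives $Q(F)>0$, so it remains to decide whether $Q(F)<0$ occurs.

(i) Put $\kappa_0=2/\sqrt3$ and $\lambda(w)=w_1+e^{i\pi/3}w_2+e^{2\pi i/3}w_3$. Expanding $|\lambda|^2$ gives
$$L(w,w)=(\kappa-\kappa_0)\Big|\sum w_j\Big|^2+\kappa_0|\lambda(w)|^2+\kappa_0\Re(w_1\bar w_2+w_2\bar w_3+3w_1\bar w_3).$$
By \eqref{planch}, $Q\ge0$ on $\HH$ if $\kappa\ge\kappa_0$. Now consider $\Phi:=\zeta^{-1/3}(\zeta-1)^{-1/3}\in H^2(\C_+)$. Let $f_1,f_2,f_3$ be the restrictions of $|\Phi|$ to $(1,\infty)$, $(0,1)$, $(-\infty,0)$, extended by zero. Then $\lambda(f_1,f_2,f_3)=\bar\Phi$, so $\lambda(F)=(\bar\Phi)^+=0$. The $f_j$ have disjoint supports, so the last term above has integral zero. Hence $Q(F)<0$ if $\kappa<\kappa_0$.

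(ii) Let $f_j$ be the characteristic function of $I_j=(-j,1-j)$. Then $\int|\sum f_j^+|^2=2n$. For $j<k$, Jensen's inequality gives
$$\int\Im(f_j^+\overline{f_k^+})=-\frac2\pi\int_{I_j}\int_{I_k}\frac{ds\,ds'}{|s-s'|}\le-\frac2{\pi(k-j)} .$$
Since $\sum_{j<k}(k-j)^{-1}\ge n(\log n-1)$, we obtain $\int L(F,F)\le2n\big(\kappa-\frac2\pi(\log n-1)\big)$.
\end{proof}

\section{Preliminaries}\label{basic}

A subcone of an open cone $C$ is {\em strictly smaller} if its closure lies in $C\cup\{0\}$. We use the notion of wedge from \cite{ZZ03}.

\begin{Def}
Let $E\subset M$ be a submanifold through $p$, and let $C_pV\subsetneq T_pM$ be a nonempty open convex cone with $C_pV+T_pE=C_pV$. An open set $V\subset M$ is a {\em wedge with edge $E$ and tangent cone $C_pV$} at $p$ if $E\subset\partial V$ near $p$ and $V$ has the {\em cone property}. The latter means that for every strictly smaller subcone $C'$ one has, in local coordinates, $u+u'\in V$ for all $u\in V$ near $p$ and all small $u'\in C'$.
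\end{Def}

Let $t\colon M\to\R^d$ be a submersion, as smooth as $E$, with $E=\{t=0\}$. Put $t_*:=dt(p)$ and $\Sigma:=t_*(C_pV)$. We call $V$ {\em straight} if $V=\{t\in\Sigma\}$ near $p$ for some such $t$, which we then fix. In general the cone property gives:
\begin{equation}\label{sub}
V\supset\{t\in\Sigma'\setminus\{0\}\}\ \text{ near $p$, for each $\Sigma'$ strictly smaller than $\Sigma$.}
\end{equation}

We use linear coordinates $Z=(w,z)\in\C^n\times\C^l$, $z=x+iy$, with $p=0$ and
$$M=\{y=h(u)\},\qquad u=(w,x),\qquad h(0)=0,\quad dh(0)=0 .$$
We regard $u$ as coordinates on $M$, regard $t$ as a function on $\C^N$ independent of $y$, and put $r(Z):=y-h(u)$. The space $T_p\C^N/T_pM$ is identified with $\R^l$ by means of $y$, and
\begin{equation}\label{taylor}
h(w,x)=L(w,w)+\Re B(w)+o(|w|^2)+O(|w||x|+|x|^2),
\end{equation}
where $B$ is a holomorphic quadratic map. Under \eqref{gen} we can and do arrange $\{0\}\times\R^l\subset T_pE$, so that $C_pV=K\times\R^l$. The sign $\lesssim$ denotes an inequality up to a constant factor.

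The next lemma adapts the argument of {\sc Baouendi-Treves} \cite{BT81}. The only new point is a rescaling that replaces the genericity of $E$.

\begin{Lem}\label{approx}
Assume \eqref{gen}. There is a neighborhood $U_0$ of $p$ such that every continuous CR-function $f$ on $V$ is the limit of a sequence of entire functions, uniformly on compact subsets of $V\cap U_0$. If $f$ is continuous on $V\cup E$, the convergence is uniform on compact subsets of $(V\cup E)\cap U_0$.
\end{Lem}

\begin{proof}
Let $\delta=1/100$. For this proof take a large positive multiple of $e$ as the first basis vector $e_1$. Then $C':=\{u\ne0:\Im w_1\ge\delta|u|\}$ is strictly smaller than $C_pV$. Put $X=\Re Z\in\R^N$ and fix a small $R>0$. For $q\in V\cup E$ with $|q|<\delta R/10$, consider the following graphs in $M$ over $\{|X|\le R\}$:
$$D:\ \Im w=2\delta Re_1,\qquad D_q:\ \Im w=\Im w(q)+2\delta|X-X(q)|\,e_1 .$$
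Both lie in $q+\overline{C'}$, and so does the linear homotopy between them. Hence the homotopy lies in $V\cup\{q\}$. As $q$ ranges over a compact subset of $V$ or of $V\cup E$, these homotopies stay in a compact subset of the same set.

Write $[Z]^2=\sum Z_j^2$. On the part $|X|=R$ of the homotopy we have $\Re[Z-q]^2\ge R^2/2$, and on $D_q$ we have $\Re[Z-q]^2\ge|X-X(q)|^2/2$. Put
$$f_\nu(q):=(\nu/\pi)^{N/2}\int_Df(Z)\,e^{-\nu[Z-q]^2}\,dZ_1\wedge\dots\wedge dZ_N .$$
These are entire functions of $q$. The integrand is a continuous form on $V$ that is closed as a current. So by Stokes' formula we may replace $D$ by $D_q$, with an error $O(e^{-\nu R^2/4})$. (For $q\in E$, first shift the homotopy by $i\eps e_1$ and let $\eps\to0$.) On $D_q$ the kernels have bounded $L^1$-norms and concentrate at $q$. Their integrals tend to $1$, as one sees by deforming $D_q$ into $q+\R^N$. All of this is uniform in $q$, and the lemma follows.
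\end{proof}

\section{Attaching analytic discs tangent to the edge}\label{discs}

In this section and the next we work under the assumptions of Theorem~\ref{main}. Everything up to and including Proposition~\ref{fill} also applies to the degenerate case $E=M$, $d=0$, $K=T^c_pM$, where the conditions on $t$ are void and $e\neq0$ is arbitrary.

Let $\omega_0>0$ be a concave Dini modulus of continuity for $dt$. We fix a concave Dini modulus $\omega$ with $\omega_0=o(\omega)$ at $0$. For instance, take $\omega=\sum_k\min(\omega_0,\omega_0(s_k))$ with $s_k\to0$ fast enough.

We pass to the unit disc $\Delta$ by $\tau=(\zeta-i)/(\zeta+i)$, and write $\sigma=e^{i\theta}$, $|\theta|\le\pi$, for boundary points. A map $G(\tau)=F(\zeta)$ comes from $F\in H^2(\C_+)$ if and only if $g:=G/(1-\tau)\in H^2(\Delta)$. The norms of $F$ and $g$ are proportional, and
\begin{equation}\label{Qdisc}
Q(G):=Q(F)=\frac1\pi\int_{-\pi}^\pi L(g,g)\,d\theta .
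\end{equation}
Let $P_+$ be the Cauchy projection onto $H^2(\Delta)$. For a real function $f$ with $f/(1-\sigma)\in L^2$ put
$$Sf:=2i(1-\tau)P_+\Big(\frac f{1-\sigma}\Big).$$
This is the Schwarz integral of $f$, normalized at $\tau=1$, so $\Im Sf=f$ on $\partial\Delta$. If $f$ is Dini-smooth, then $Sf\in C^1(\overline\Delta)$, because the conjugate of a Dini-continuous function is continuous; moreover $Sf(1)=0$.

We first replace the elements of $\HH$ by regular discs that enter $K$ fast enough to absorb the bending of $E$.

\begin{Lem}\label{family}
Let $P\subset\G_p$ be compact and $\eps_0>0$. There are a compact convex set $K_0\subset K$, a constant $c>0$ and holomorphic maps $G_v\colon\Delta\to\C^n$, depending continuously on $v\in P$ in $C^1(\overline\Delta)$, such that $G_v(1)=0$, $|Q(G_v)-v|<\eps_0$ and
\begin{equation}\label{depth}
G_v(\sigma)\in\R e+\big[c|\theta|\omega(|\theta|),\infty\big)\cdot K_0 .
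\end{equation}
\end{Lem}

\begin{proof}
By a partition of unity we can write $v=\sum_j\lambda_j(v)Q(F_j)$ on $P$, with finitely many $F_j\in\HH$ and continuous $\lambda_j\ge0$. The set $\HH$ and the map $Q$ are invariant under real translations of $\zeta$. Translating the $F_j$ far apart makes the cross terms small, so we may assume
$$\Big|Q\Big(\sum\sqrt{\lambda_j(v)}\,F_j\Big)-v\Big|<\eps_0/2\quad\text{on }P .$$

Let $g_j\in H^2(\Delta)$ correspond to $F_j$. Approximate it in $H^2$ by $(1-\tau)\Pi_j$ with $\Pi_j$ a polynomial. On the circle $(1-\sigma)^2=-\sigma|1-\sigma|^2$ and $(1-\sigma)g_j\in\overline K$. Therefore
$$|1-\sigma|\dist(-\sigma\Pi_j,K)\le|(1-\sigma)\Pi_j-g_j| .$$
Choose a smooth function $b_j>\dist(-\sigma\Pi_j,K)$, uniformly close to this distance, and put
$$G_j:=(1-\tau)^2\Pi_j+S(|1-\sigma|^2b_j)\,e .$$
Since $P_+$ is bounded on $L^2$, the map $G_j/(1-\tau)$ is as close to $g_j$ in $H^2$ as we wish. On the circle,
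$$G_j\in\R e+|1-\sigma|^2(-\sigma\Pi_j+ib_je),$$
and $-\sigma\Pi_j+ib_je\in K$ by \eqref{push}. Let $K_0$ be the convex hull of $ie$ and of all the values $-\sigma\Pi_j+ib_je$.

Finally, let $f_*$ be a Dini-smooth function on the circle, positive for $\theta\ne0$ and equal to $\int_0^{|\theta|}\omega$ near $\theta=0$. By concavity, $f_*\gtrsim|\theta|\omega(|\theta|)$. For small $\eps_1>0$ the maps $G_v:=\sum\sqrt{\lambda_j(v)}\,G_j+\eps_1(Sf_*)e$ have all the required properties.
\end{proof}

Next we attach these discs to $M$. The subscripts $u$ and $y$ denote components of a vector in $\C^N$.

\begin{Lem}\label{bishop}
Let $P\subset\G_p$ be compact and $\eps_0>0$. There is a closed convex cone $\Sigma'$, strictly smaller than $\Sigma$, with the following property. For every small $\eps>0$ there are analytic discs
$$A_{q,v}(\tau)=q+(1-\tau)\,a(q,v,\tau),\qquad q\in M\text{ near }p,\quad v\in P,$$
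attached to $M$, such that
\begin{enumerate}
\item[(i)] $a$ is continuous in $(q,v,\tau)$ for $\tau\in\overline\Delta$, and $|a|\lesssim\eps$;
\item[(ii)] $t(A_{q,v}(\sigma))-t(q)\in\Sigma'$ on $\partial\Delta$;
\item[(iii)] $|\eps^{-2}a_y(p,v,1)-v|<2\eps_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $q\in M$ near $p$, the subspaces $E_q:=T_qM\cap\ker dt(q)$ and $T^c_qM$ span $T_qM$, so their intersection varies continuously. Hence there are $\Lambda_q\in{\rm GL}(N,\C)$, continuous in $q$, with
$$\Lambda_p={\rm id},\qquad\Lambda_q(\C^n\times\{0\})=T^c_qM,\qquad\Lambda_q(\R e\times\R^l)\subset E_q .$$
In the coordinates $Z=q+\Lambda_q(w,z)$ the manifold $M$ is given by $y=h_q(w,x)$. Here $h_q(0)=0$, $dh_q(0)=0$, and $h_q$ depends continuously on $q$ in $C^2$.

Take $G_v$ from Lemma~\ref{family}. We look for a disc $(\eps G_v,(1-\tau)\phi)$ in these coordinates. It is attached to $M$ if $\phi$ solves Bishop's equation in the form
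\begin{equation}\label{B}
\phi=2iP_+k,\qquad k:=\frac{h_q(u)}{1-\sigma},\qquad u:=\big(\eps G_v,\ \Re((1-\sigma)\phi)\big).
\end{equation}
Let $\|\cdot\|$ be the norm of $W^{1,2}(\partial\Delta)$, which dominates the sup norm. Primes denote derivatives in $\theta$. If $\|\phi\|\le\eps$, then $|u|\lesssim\eps|\theta|$ and $\|u'\|_{L^2}\lesssim\eps$. Since $|h_q(u)|\lesssim|u|^2$ and $|dh_q(u)|\lesssim|u|$, we get
$$|k|\lesssim\eps^2|\theta|,\qquad|k'|\lesssim\eps(|u'|+\eps),\qquad\text{hence}\quad\|k\|\lesssim\eps^2 .$$
For two such functions $\phi_1,\phi_2$ we have $|u_1-u_2|\lesssim|\theta|\,\|\phi_1-\phi_2\|$. As $dh_q$ is Lipschitz,
$$|(k_1-k_2)'|\lesssim\|\phi_1-\phi_2\|\,(|u_1'|+\eps)+\eps|u_1'-u_2'| ,$$
and so $\|k_1-k_2\|\lesssim\eps\|\phi_1-\phi_2\|$. The same estimates show that $k$ depends continuously on $h_q\in C^2$ and $G_v\in C^1$.

The operator $P_+$ is bounded on $W^{1,2}$. By the contraction principle, \eqref{B} has for small $\eps$ a solution $\phi_{q,v}$ with $\|\phi_{q,v}\|\lesssim\eps^2$, continuous in $(q,v)$. Put $g_v=G_v/(1-\tau)$ and $a:=\Lambda_q(\eps g_v,\phi_{q,v})$. This gives (i).

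For (ii), let $t_q:=dt(q)\circ\Lambda_q$. This map annihilates $\R e\times\R^l$ and tends to $t_*$ as $q\to p$. On the circle, $|A_{q,v}-q|\lesssim\eps|\theta|$ and $h_q(u)=O(\eps^2\theta^2)$. Therefore
$$t(A_{q,v}(\sigma))-t(q)=\eps\,t_q(G_v(\sigma),0)+o\big(\eps|\theta|\omega(|\theta|)\big)\quad\text{as }\eps\to0,$$
uniformly in $q$, $v$ and $\theta$. Let $\Sigma'$ be the cone over a compact convex neighborhood of $t_*(K_0)$ in $\Sigma$. Then (ii) follows from \eqref{depth}.

For (iii), let $\tau\to1$ radially in the Cauchy integral \eqref{B}. By dominated convergence,
$$\phi_{p,v}(1)=\frac i\pi\int_{-\pi}^\pi\frac{h(u)}{|1-\sigma|^2}\,d\theta .$$
The $x$-component of $u$ is $O(\eps^2|\theta|)$. So \eqref{taylor} gives
$$h(u)=\eps^2\big(L(G_v,G_v)+\Re B(G_v)\big)+o(\eps^2\theta^2).$$
The function $B(G_v)/|1-\sigma|^2=-\sigma B(g_v)$ has mean zero. By \eqref{Qdisc} we conclude that $\phi_{p,v}(1)=i\eps^2(Q(G_v)+o(1))$, uniformly in $v$. This proves (iii).
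\end{proof}

\section{Filling wedges by analytic discs}

The discs depend only continuously on the parameters, so we use Brouwer's fixed point theorem in place of the implicit function theorem.

\begin{Pro}\label{fill}
Let $\G'$ be a closed cone contained in $\G_p\cup\{0\}$. There is a closed convex cone $\Sigma'$, strictly smaller than $\Sigma$, with the following property. For every neighborhood $U$ of $p$ there are $\mu,\delta>0$ such that each $Z\in\C^N$ with $|Z|<\delta$ and $r(Z)\in\G'$ lies on an analytic disc attached to
$$X(Z):=\{q\in M\cap U:\ \dist(t(q)-t(Z),\Sigma')\le\mu|r(Z)|\}.$$
\end{Pro}

\begin{proof}
If $r(Z)=0$, take the constant disc. Choose $\eps_0$ so that the closed $3\eps_0$-neighborhood $P$ of $\G'\cap\{|v|=1\}$ lies in $\G_p$. Apply Lemma~\ref{bishop}, and fix $\eps$ so small that the discs lie in $U$ for $q$ near $p$. Let $m:=\sup|a|$.

Let $Z$ be close to $p$, with $u$-component $u_0$ and with $r(Z)=\eps^2sv_0$, where $|v_0|=1$ and $s>0$. For $|b|\le m$ let $q(b)$ be the point of $M$ with coordinates $u_0-sb$. On the product of the balls $\{|b|\le m\}$ and $\{|v-v_0|\le3\eps_0\}$ consider the continuous map
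$$(b,v)\mapsto\Big(a_u(q(b),v,1-s),\ \ v_0+v-\frac{r(A_{q(b),v}(1-s))}{\eps^2s}\Big).$$
Since $r(q(b))=0$ and $dr(p)=dy$, we have
$$r(A_{q(b),v}(1-s))=s\big(a_y(p,v,1)+o(1)\big)\quad\text{as }Z\to p,$$
uniformly in $b$ and $v$. By Lemma~\ref{bishop}(iii), the map sends the product of balls into itself when $|Z|$ is small. At a fixed point, $A_{q(b),v}(1-s)$ has the same values of $u$ and $r$ as $Z$, and so it equals $Z$. Finally $|t(q(b))-t(Z)|\lesssim ms=m\eps^{-2}|r(Z)|$, and Lemma~\ref{bishop}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
{\em Construction of $W$.} If $V$ is straight, put $\Sigma_0:=\Sigma$. Otherwise let $\Sigma_0$ be any nonempty open convex cone strictly smaller than $\Sigma$. Put
$$\rho(t):=\dist(t,\R^d\setminus\Sigma_0),\qquad\rho'(v):=\dist(v,\R^l\setminus\G_p).$$
These functions are homogeneous, and concave on $\Sigma_0$ and $\G_p$ respectively.

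Assume first that $\G_p\ne\R^l$. Apply Proposition~\ref{fill} to the cones $\G_j':=\{v:\rho'(v)\ge|v|/j\}$, $j\ge1$, to obtain cones $\Sigma'_j$. Let $U_0$ be as in Lemma~\ref{approx}. Choose closed balls $U_j\subset U_0$ centered at $p$, of radius less than $1/j$, such that
\begin{equation}\label{inV}
q\in M\cap U_j,\quad t(q)\in\Sigma_0+\Sigma_j'\quad\Longrightarrow\quad q\in V .
\end{equation}
In the nonstraight case we require this even for $t(q)\in(\overline{\Sigma_0}+\Sigma'_j)\setminus\{0\}$, which is possible by \eqref{sub}. Let $\mu_j,\delta_j$ be the constants given by the proposition for $U_j$. We may assume that $\delta_j$ decreases to $0$ and that the closed ball of radius $\delta_1$ lies in $U_0$.

For $v\in\G_p$ let $j(v)$ be the least $j$ with $v\in\G_j'$. There is a convex, positively homogeneous function $\mu$ on $\G_p$ with $\mu(v)\ge\mu_{j(v)}|v|$. Indeed, take a linear functional $\ell>0$ on $\G_p$. On the slice $\G_p\cap\{\ell=1\}$, the locally bounded function $\mu_{j(v)}|v|$ is majorized by a convex increasing function of the convex exhaustion $|v|+1/\rho'(v)$. Now extend this majorant by homogeneity. Choose also a concave nondecreasing function $\eta$ with $\eta(0+)=\eta(0)=0$ and $\eta(\delta_j)\ge1/(j-1)$ for $j\ge2$. Define
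$$W:=\{Z:\ |Z|<\delta_1,\quad\rho'(r(Z))>\eta(|Z|)\,|r(Z)|,\quad\rho(t(Z))>\mu(r(Z))\}.$$
If $\G_p=\R^l$, we use the single cone $\G'_1=\R^l$, take $j\equiv1$ and $\mu(v)=\mu_1|v|$, and omit the middle inequality.

The set $W$ is a wedge with edge $E$ and tangent cone
$$C_pW=\{Z:\ y\in\G_p,\ \rho(t_*Z)>\mu(y)\},\qquad\pr(C_pW)=\G_p .$$
To check the cone property, use $t$ and $r$ as part of a $C^1$ coordinate system, and add to a point $Z$ a small vector $\nu$ from a strictly smaller subcone. The function $\rho(t)-\mu(r)$ is superadditive, so it does not decrease. The quantity $\rho'(r)$ increases by at least a fixed multiple of $|\nu|$. The quantity $\eta(|Z|)|r|$ increases by at most $o(|\nu|)$ as $Z,\nu\to0$, because $|r|\lesssim|Z|$ and concavity gives $(\eta(a+b)-\eta(a))a\le b\,\eta(a)$. Clearly $\overline W$ contains all points of $M$ near $p$ with $t\in\overline{\Sigma_0}$. In particular $E\subset\partial W$ near $p$, and (i) holds for $W$ if $V$ is straight.

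{\em Extension to $W$.} Let $Z\in W$ and $j=j(r(Z))$. The choice of $\eta$ gives $|Z|<\delta_j$. So $Z$ lies on a disc attached to the compact set $X(Z)\subset U_j$, and $X(Z)\subset V$ by \eqref{inV}. We claim:
\begin{itemize}
\item[($*$)] if $Z_k\in W$ converge to a point $Z_\infty$ of $W\cup V$ (respectively of $E$), then all $X(Z_k)$ lie in one compact subset of $V\cap U_0$ (respectively of $(V\cup E)\cap U_0$).
\end{itemize}
It suffices to locate the limit $q$ of a convergent sequence $q_k\in X(Z_k)$, taken along a subsequence of indices. If $j(r(Z_k))\to\infty$, then $q=Z_\infty=p$. Otherwise we may assume that $j$ is constant. Then $q\in U_j$ and $t(q)\in t'+\Sigma_j'$, where $t'\in\Sigma_0$ if $Z_\infty\in W$, and $t'=t(Z_\infty)\in\overline{\Sigma_0}$ if $Z_\infty\in V\cup E$. The choice of $U_j$ now proves ($*$).

Let $f$ be a continuous CR-function on $V$, and let $f_\nu$ be as in Lemma~\ref{approx}. By ($*$) and the maximum principle, $f_\nu$ converges uniformly on $\{Z_k\}\cup\{Z_\infty\}$ for every such sequence. (When $Z_\infty\in E$ we assume here that $f$ is continuous on $V\cup E$.) Hence $f_\nu$ converges locally uniformly on $W$, and the limit has the properties in (iii). This proves the theorem for straight $V$.

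{\em General $V$.} The values of the Levi form span the normal space at all points of $M$ near $p$. Apply the degenerate case of Proposition~\ref{fill} at any $q\in V$ near $p$. It shows that the hull of an arbitrarily small compact neighborhood $B_q\subset V\cap U_0$ of $q$ contains an open set $W_q$, whose closure contains a neighborhood of $q$ in $M$. Cover a small neighborhood of $p$ in $V$ by countably many of these neighborhoods, with the diameters of the $B_q$ tending to $0$. Let $V'$ be the union of $W$ and the corresponding sets $W_q$. Then (i) holds. Since the diameters tend to $0$, the analogue of ($*$) holds for the sets $B_q$, and (iii) follows as before.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{sum}}]
The function extends to wedges $W_j$ as above, continuously up to $E$. The closure of $C_pW_j$ contains $T_pM\cap t_*^{-1}(\Sigma_0)$ for the cone $\Sigma_0$ chosen for $V_j$. We take these cones so large that their preimages still add up to $T_pM$. A real linear functional that is nonnegative on all $C_pW_j$ then vanishes on $T_pM$. It is therefore nonnegative on all $\G_p(V_j)$, and hence zero. So $\sum C_pW_j=\C^N$. By the theorem of {\sc Ajrapetyan-Henkin} \cite{AH81}, a continuous function on a generic submanifold that extends to wedges with this property extends to a full neighborhood.
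\end{proof}

\section{Plurisubharmonic barriers}

We use two known facts. The first is the theorem of {\sc Poletsky} \cite{P91} (see also \cite{BS92}). For a continuous real function $\Psi$ on $\C^n$, the function
\begin{equation}\label{pol}
\psi(w):=\inf\Big\{\frac1{2\pi}\int_{-\pi}^\pi\Psi(G(e^{i\theta}))\,d\theta:\ G\colon\C\to\C^n\text{ polynomial},\ G(0)=w\Big\}
\end{equation}
is plurisubharmonic or identically $-\infty$. The second is that a function plurisubharmonic in a convex neighborhood of a compact set has the same maximum on that set as on its polynomial hull \cite[Theorem~4.3.4]{H90}.

Write $d_K(w):=\dist(w,K)$.

\begin{Lem}\label{barrier}
Assume \eqref{gen}. Let $\ell$ be a real hermitian quadratic form on $\C^n$ with $\int\ell(F)\ge0$ for all $F\in\HH$. Then there is a constant $c_1$ such that, for every $0<\eps<1$, there are $\lambda>0$ and a plurisubharmonic function $\psi$ on $\C^n$ with
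$$-c_1|w|^2\le\psi(w)\le\Psi(w):=\ell(w)+\eps|w|^2+\lambda\,d_K(w)^2 .$$
\end{Lem}

\begin{proof}
Let $F\in H^2(\C_+,\C^n)$ be arbitrary, and put $f:=d_K(F)$ on $\R$. By \eqref{push}, $F+f^+e\in\HH$. Therefore
$$0\le\int\ell(F+f^+e)\le\int\ell(F)+c_2\big(\|F\|\|f\|+\|f\|^2\big),$$
with $L^2$-norms. So we can fix $\lambda$, depending on $\eps$, such that
\begin{equation}\label{line}
\int_\R\Psi(F)\ge0\quad\text{for all }F\in H^2(\C_+,\C^n).
\end{equation}

We transfer \eqref{line} to the circle by the classical device of a Fej\'er kernel. Let $\chi\ge0$ on $\R$ have $\int\chi^2=1$ and Fourier transform supported in $[-\frac14,\frac14]$. The Fourier transform of $\chi^2$ vanishes at the nonzero integers. Hence, for a continuous $2\pi$-periodic function $\varphi$, the integral $\int\chi^2\varphi$ equals the mean value of $\varphi$.

Given a polynomial map $G$ with $G(0)=w$, put
$$F(\zeta):=\chi(\zeta)\big(G(e^{i\zeta})-w\big)+|w|\,\chi^+(\zeta)\,e .$$
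The two summands have spectra in $[\frac34,\infty)$ and $[0,\frac14]$ respectively. So $F\in H^2$, and there are no cross terms when a hermitian form of $F$ is integrated. Since $i|w|e-w\in\overline K$, we have $F-\chi G(e^{i\zeta})\in\overline K$ on $\R$, and hence $d_K(F)\le\chi\,d_K(G(e^{i\zeta}))$. With $\ell_\eps:=\ell+\eps|\cdot|^2$, inequality \eqref{line} now gives
$$0\le\frac1{2\pi}\int_{-\pi}^\pi\Psi(G(e^{i\theta}))\,d\theta-\ell_\eps(w)+2|w|^2\ell_\eps(e).$$
Thus the function \eqref{pol} is at least $-c_1|w|^2$, with $c_1$ independent of $\eps$ and $\lambda$. Constant discs show that $\psi\le\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{sharp}}]
In case (b), apply Lemma~\ref{barrier} to $\ell(w)=\xi(L(w,w))$. Let $R$ be the radius of $U$. The plurisubharmonic function $\psi(w)-\xi(y)$ is at most $\eps R^2$ on $\overline V\cap U$. So $\xi(y)\ge-c_1|w|^2-\eps R^2$ on the hull, and we let $\eps\to0$.

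In case (a), apply the lemma to $\ell(w)=\xi(L(w,w))-3\eps|w|^2$ with a small fixed $\eps$. On $\overline V$ we have $t(u)=t_*(w,0)+o(|u|)\in\overline\Sigma$, and so $d_K(w)=o(|u|)$. Together with \eqref{taylor} this gives, on $\overline V$ near $p$,
$$\psi(w)+\xi(\Re B(w))-\xi(y)\le-\eps|w|^2+c_3|x|^2 .$$
On $M$ we have $\Re\sum z_j^2=|x|^2+O(|u|^4)$. Hence the plurisubharmonic function
$$\psi(w)+\xi(\Re B(w))-\xi(y)-(c_3+1)\Re\textstyle\sum z_j^2$$
is nonpositive on $\overline V\cap U$ for small $U$, and therefore on its hull. Since $\psi\ge-c_1|w|^2$, the theorem follows.
\end{proof}

The last two statements rest on the failure of the Hopf lemma when Dini's condition is violated. For small $s>0$, and for small $\lambda\in\C$ with $\Re\lambda\ge0$, put
$$\beta(s):=\frac s{\sqrt{\log(1/s)}},\qquad g(\lambda):=\frac\lambda{\log(1/\lambda)},$$
with $\beta(0)=g(0)=0$. Then $\beta$ is $C^1$ with $\beta'(0)=0$, and $g(\lambda)=o(|\lambda|)$. The function $g$ is a uniform limit of polynomials on a small closed half-disc. From the formula $|\log\lambda|^2\Re g=\Re\lambda\,\log(1/|\lambda|)-\Im\lambda\,\arg\lambda$ we see that, for small $\lambda$,
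\begin{equation}\label{g}
\Re\lambda\gtrsim\beta(|\lambda|)\quad\Longrightarrow\quad\Re g(\lambda)\gtrsim\frac{\Re\lambda}{\log(1/\Re\lambda)} .
\end{equation}

\begin{proof}[Proof of Theorem~{\rm\ref{necessary}}]
We use the coordinates of \S\ref{basic}, without the normalization involving $E$. Write $u=u'+u''\in T\oplus T^\perp=T_pM$, put $\Sigma:=C\cap T^\perp$, and fix $u_*\in\Sigma$. Define
$$t(u):=u''-|u'|^{3/2}u_*,\qquad E:=\{t=0\},\qquad V:=\{\dist(t,T^\perp\setminus\Sigma)>\beta(|t|)\}.$$
Since $\beta'(0)=0$, the set $V$ is a wedge with edge $E$ and tangent cone $C$.

Put $m:=|t|+|u'|^{3/2}$. Let $\lambda$ be a complex linear functional on $\C^N$ vanishing on $T$, and let $\ell$ be a real linear functional positive on $C$. Then on $V$ near $p$,
\begin{equation}\label{m}
|y|\lesssim|u|^2\lesssim m^{4/3},\qquad|\lambda(Z)|\lesssim m,\qquad\ell(Z)\gtrsim\beta(m).
\end{equation}
The last inequality follows from $\ell(Z)=\ell(t)+|u'|^{3/2}\ell(u_*)+O(m^{4/3})$ and $\ell(t)\gtrsim\beta(|t|)$.

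The convex cone $C+iT$ is not all of $\C^N$. So there is a complex linear functional $\lambda\ne0$ that vanishes on $T$ and has $\Re\lambda\ge0$ on $C$. As $C$ is open in $T_pM$, there are two cases.

Suppose that $\Re\lambda>0$ on $C$. By \eqref{m} with $\ell=\Re\lambda$, and by \eqref{g}, we have $\Re g(\lambda(Z))\gtrsim m^{5/4}$ on $V$. So $|y_j|\le\Re g(\lambda(Z))$ on $\overline V\cap U$ for small $U$ and all $j$. These inequalities pass to the hull, where consequently $y=o(|Z|)$.

Suppose that $\Re\lambda=0$ on $T_pM$. Then $|\Re\lambda(Z)|\lesssim m^{4/3}$ on $V$. The continuous functions
$$\varphi_\pm(\lambda):=\pm\Re\lambda\,\sqrt{\log(1/|\lambda|)}+2\beta(|\lambda|)$$
are subharmonic near $0$, because for $\lambda\neq0$ their Laplacians equal
$$\frac{2\mp\cos\arg\lambda+o(1)}{|\lambda|\sqrt{\log(1/|\lambda|)}} .$$
Take any $\ell$ positive on $C$. By \eqref{m}, $\varphi_\pm(\lambda(Z))\le c\,\ell(Z)$ on $\overline V\cap U$ for some $c$, and hence on the hull. So $\Re\lambda(Z)=o(|Z|)$ on the hull.

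In both cases a nonzero real linear functional is $o(|Z|)$ on the hull. Therefore the hull contains no truncated open cone with vertex $p$, and in particular no wedge at $p$.
\end{proof}

\begin{Exa}\label{c1}
In $M:=\{\Im z=|w|^2\}\subset\C^2$ take $V:=M\cap\{\Im w>\beta(|\Re w|)\}$. This is a straight wedge with generic $C^1$-smooth edge, and $\G_0=(0,\infty)$. By \eqref{g} with $\lambda=-iw$, we have $0\le\Im z\le\Re g(-iw)$ on $\overline V\cap U$ for small $U$. The same inequalities hold on the polynomial hull. Thus $\Im z=o(|w|)$ there, and the hull contains no wedge at $0$.
\end{Exa}

\end{document}
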